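\documentclass[3p]{elsarticle}
\usepackage{amsmath}

\begin{document}

\begin{frontmatter}

\title{Pion wave function from null-plane chiral symmetry: \\ positivity, transversity, and long-distance behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the gauge-invariant Bethe-Salpeter wave functions of the pion in the chiral limit of large-$N_c$ QCD, assuming the standard null-plane current algebra. At every momentum fraction and quark separation they are given by matrix elements of one operator, of unit square, between static-light states. It follows that two of their combinations are positive kernels. At large separations the axial and tensor light-cone wave functions become flat in the momentum fraction, with an explicit error bound, and the equal-time functions approach $\Psi_P:\Psi_A:\Psi_T=2:gr:g$, where $g$ is the static $B^*B\pi$ coupling. The Nambu--Jona-Lasinio model corresponds to $g=1$. At small separations, and to leading order in $\alpha_s$, positivity restricts the distribution amplitude. In particular, $\varphi(\frac12)\ge\frac{2}{\pi}\cosh\big(\frac{\pi}{2}\sqrt{1-2\langle\xi^2\rangle}\big)$. We also show that the one-loop QCD evolution preserves this positivity.
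\end{abstract}

\end{frontmatter}

\section{Introduction \label{sec:intro}}

This paper derives constraints which chiral symmetry imposes, at large $N_c$, on the quark wave functions of the pion, and compares them with the Nambu--Jona-Lasinio (NJL) model.

Broniowski, Prelovsek, \v Santelj, and Ruiz Arriola~\cite{BPSR} found that the NJL model reproduces the equal-time wave functions measured on a quenched lattice. The pseudoscalar and tensor functions have the same shape, and the axial one is wider. They also showed that an equal-time function is the integral of a light-cone wave function over the momentum fraction $\alpha$, which they called the transversity relation. Two questions remain. One is which of the model features belong to QCD. The other is what can be said about the dependence on $\alpha$, which the integration removes.

The same matrix elements now underlie the lattice studies of quasi-distributions~\cite{Ji,Rad17} (for the NJL model see~\cite{BRA17}). Their fall-off is governed by the binding energy of a heavy-light meson~\cite{Gao}. The most complete analysis, by Ji, Liu, and Su~\cite{JLS}, gives the form of the tail at a fixed large pion momentum and leaves its amplitudes and phases to be fitted. At short distances, lattice QCD provides the low moments of the distribution amplitude $\varphi(\alpha)$~\cite{RQCD}. A few moments do not by themselves restrict the midpoint value, which distinguishes the single-humped shapes from the double-humped ones~\cite{CZ,BMS}. Sum rules give the estimate $\varphi(\frac12)=1.2\pm0.3$~\cite{BF89}, but we know of no earlier lower bound.

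Our argument joins two known ideas. The first comes from the sum rules for the $B^*B\pi$ coupling, where the pion matrix element is saturated with heavy mesons~\cite{Col,BBKR,GY}. The closest work is that of Belyaev, Braun, Khodjamirian, and R\"uckl~\cite{BBKR}, who relate this coupling to $\varphi(\frac12)$ by a double dispersion relation and quark-hadron duality. The second is Weinberg's algebraic realization of chiral symmetry~\cite{Wein}, or equivalently the algebra of null-plane charges (see, e.g.,~\cite{BH}). Its ground-state matrix element is the Adler-Weisberger sum rule for heavy mesons of Chow and Pirjol~\cite{CP}. We apply the algebra to the whole tower of heavy mesons and use no duality approximation. The result is a representation resolved in $\alpha$, Eqs.~(\ref{repA})--(\ref{repP}), and our main statement, the positivity condition~(\ref{pos}). This condition differs from the known positivity of rest-frame correlators that follows from the Euclidean measure~\cite{NL}, which does not resolve $\alpha$.

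\section{Bethe-Salpeter amplitude and static sources \label{sec:bsa}}

The $u$ and $d$ quarks are massless throughout, and $\langle0|\bar d\gamma^\mu\gamma_5u|\pi^+(q)\rangle=i\sqrt2fq^\mu$. With $[0,x]$ denoting the straight gauge link, we write $\langle\Gamma\rangle=\langle0|T\,\bar d(0)\Gamma[0,x]u(x)|\pi^+(q)\rangle$ and
\begin{align}
\langle i\gamma_5\rangle&=\sqrt2\,\Psi_P, \nonumber\\
\langle i\gamma_5\gamma^\mu\rangle&=\sqrt2\,\Big(q^\mu\Psi_A+2x^\mu\,\frac{q\cdot x}{x^2}\,\Psi_G\Big), \label{def}\\
\langle \tfrac12\gamma_5[\gamma^\mu,\gamma^\rho]\rangle&=\sqrt2\,(q^\mu x^\rho-q^\rho x^\mu)\Psi_T. \nonumber
\end{align}
The channels $P$, $A$, and $T$ are those of Ref.~\cite{BPSR}. The structure with $\Psi_G$ vanishes in the kinematics used there. All four functions depend on $\nu=q\cdot x$ and $b=\sqrt{-x^2}$. The light-cone wave functions at the impact parameter $b$, still with the straight link, are defined by
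\begin{equation}
\Psi_a(\nu,b)=\int_0^1d\alpha\,e^{-i\alpha\nu}\,\Phi_a(\alpha,b). \label{lc}
\end{equation}
We use $\bar\alpha=1-\alpha$ and $\xi=\alpha-\bar\alpha$. The equal-time rest-frame functions are $\Psi_a(r)\equiv\Psi_a(0,r)$, so Eq.~(\ref{lc}) at $\nu=0$ is the transversity relation.

Since the $\Psi_a$ are Lorentz scalars, we may evaluate them at $x=(t,\mathbf 0)$, $t>0$, and continue to $t=-ib$ at fixed $\nu$. The link is then the propagator of a spinless static antiquark field $h$. The color singlets $J^u=hu$ and $J^d=hd$ annihilate static-light mesons, whose Hamiltonian we call $H$. In terms of the Dirac matrix
\begin{equation}
W=\langle0|J^u(t)J^{d\dagger}(0)|\pi^+(q)\rangle \qquad {\rm one\ has} \qquad \langle\Gamma\rangle=-{\rm Tr}[\gamma^0\Gamma W]. \label{W}
\end{equation}

We use the Dirac representation, where $\gamma^0$ and the spin matrix $\Sigma^3=\gamma^0\gamma^3\gamma_5$ are diagonal. Let $|\pm\rangle$ be the states created from the vacuum by the components of $J^\dagger(0)$ with $\Sigma^3=1$ and $\gamma^0=\pm1$. They have opposite parities and contain the $S$-wave and $P$-wave mesons, respectively. The vectors $e^{-Hs}|\pm\rangle$ are normalizable for $s>0$. The vacuum correlator is
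\begin{equation}
C=\langle0|J(t)J^\dagger(0)|0\rangle={\rm diag}(C_+,C_+,C_-,C_-),\qquad C_\pm(b)=\langle\pm|e^{-Hb}|\pm\rangle .
\end{equation}
Renormalization multiplies $J$ by a constant and shifts $H$ by a constant~\cite{ren}. In a chirally symmetric scheme the factor is the same for all components. The inequalities below, and the ratios of wave functions at equal $b$, are unaffected by both operations.

Some remarks on our assumptions are needed before the calculation. Let $y^+=y^0+y^3$, and define the null-plane axial charges
\begin{equation}
Q^a(\sigma)=\int d^4y\,\delta(y^+-\sigma)\,\bar\psi(y)\gamma^+\gamma_5\frac{\tau^a}{2}\psi(y), \qquad \psi=(u,d).
\end{equation}
Besides locality, Lorentz invariance, and the usual short-distance expansion, we assume the following.
\begin{enumerate}
\item[(i)] {\em Null-plane current algebra}~\cite{Wein,BH}. The $Q^a(\sigma)$ are Hermitian, annihilate the vacuum, and obey $[Q^a,Q^b]=i\epsilon^{abc}T^c$ at equal $\sigma$, where $T^c$ is the isospin. In a Green function, the plus component of the current may be integrated plane by plane, with no extra terms located on the planes through the other operators. In dispersive language these are the usual no-subtraction hypotheses.
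\item[(ii)] {\em Leading order in $1/N_c$}~\cite{largeN}. The static-light mesons are narrow, have isospin $\frac12$, and saturate the sums over intermediate states. Their spectrum is discrete, and its lowest level is the $S$-wave doublet.
\end{enumerate}
These are standard hypotheses, but they have not been proved from the QCD Lagrangian, and our results are conditional on them.

\section{Wave functions from the axial charge \label{sec:rep}}

On states of isospin $\frac12$ the Wigner-Eckart theorem gives $Q^a(0)=X\tau^a/2$, with a Hermitian, flavor-independent operator $X$. Then $[Q^a,Q^b]=X^2\,i\epsilon^{abc}\tau^c/2$, and comparison with~(i) gives
\begin{equation}
X^2=1. \label{X2}
\end{equation}
In the parton picture $X$ is twice the light-front helicity of the light quark. It commutes with rotations about the third axis, but not with $H$.

To connect $X$ with the pion, take $A^\mu=\bar u\gamma^\mu\gamma_5d$ and
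\begin{equation}
G^\mu(k)=\int d^4y\,e^{-ik\cdot y}\langle0|T\,A^\mu(y)J^u(t)J^{d\dagger}(0)|0\rangle .
\end{equation}
The current is conserved. Its equal-time commutators are $[A^0,u]=-\gamma_5d\,\delta^3$ and $[A^0,d^\dagger]=u^\dagger\gamma_5\,\delta^3$. The Ward-Takahashi identity and the separation of the pion pole thus read
\begin{equation}
ik\cdot G=C\gamma_5-e^{-ik\cdot x}\gamma_5C,\qquad G^\mu=\frac{\sqrt2f\,k^\mu}{k^2}\,W+R^\mu, \label{wti}
\end{equation}
where $R^\mu$ is regular at $k^2=0$.

We choose $q=(E,0,0,-E)$, so that $q^+=0$, $q\cdot y=Ey^+$, and $\nu=Et$. We approach this point along $k=q+k_\perp$, with $k_\perp\to0$. On this path $k^+=0$ and $k^2\neq0$, so the pole does not contribute to $G^+$. Therefore $q\cdot R=ER^+=EG^+$, and Eq.~(\ref{wti}) becomes
\begin{equation}
\sqrt2f\,W=-i\big(C\gamma_5-e^{-i\nu}\gamma_5C\big)-E\,G^+(q). \label{wti2}
\end{equation}

Next we integrate over the planes $y^+=\sigma$. For $\sigma<0$ no point of the plane lies in the future of $0$ or $x$. By locality the charge can then be moved to the right, where it annihilates the vacuum. For $\sigma>t$ it can be moved to the left, with the same result. For $0<\sigma<t$ the plane meets neither the past of $0$ nor the future of $x$, so the charge stands between the two sources. There it turns a $d$-flavored meson into a $u$-flavored one and acts as $e^{iH\sigma}Xe^{-iH\sigma}$.

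We set $\sigma=\alpha t$ and $b=it$, and define
\begin{equation}
X_{ij}=\langle i|e^{-Hs'}Xe^{-Hs}|j\rangle,\qquad s=\alpha b,\quad s'=\bar\alpha b,\qquad i,j=\pm .
\end{equation}
The $\Sigma^3=1$ block of $EG^+$ is then $\nu\hat X_{ij}$, with $\hat X_{ij}=\int_0^1d\alpha\,e^{-i\alpha\nu}X_{ij}$. Since $\gamma_5$ interchanges the labels $\pm$, the same block of Eq.~(\ref{wti2}) is
\begin{equation}
\sqrt2f\,W_{\pm\pm}=-\nu\hat X_{\pm\pm},\qquad
\sqrt2f\,W_{\pm\mp}=-i\big(C_\pm-e^{-i\nu}C_\mp\big)-\nu\hat X_{\pm\mp}. \label{block}
\end{equation}

It remains to take the traces in Eq.~(\ref{W}). For $\Gamma=i\gamma_5$, $i\gamma_5\gamma^0$, $i\gamma_5\gamma^3$, and $\gamma_5\gamma^0\gamma^3$ we have $\gamma^0\Gamma=i\gamma^0\gamma_5$, $-i\gamma_5$, $-i\Sigma^3$, and $\gamma^0\Sigma^3$. The reflection of the second axis leaves $q$ and $x$ fixed and reverses the spin. These four matrices are odd under it, and so is $W$, because the pion is pseudoscalar. The two spin blocks therefore contribute equally, and Eq.~(\ref{def}) gives
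\begin{align}
\Psi_P&=i\sqrt2\,(W_{+-}-W_{-+}), & E(\Psi_A+2\Psi_G)&=i\sqrt2\,(W_{+-}+W_{-+}), \nonumber\\
E\Psi_A&=-i\sqrt2\,(W_{++}+W_{--}), & \nu\Psi_T&=-\sqrt2\,(W_{++}-W_{--}).
\end{align}
We insert Eq.~(\ref{block}) and use $i\nu/E=b$ and $1-e^{-i\nu}=i\nu\int_0^1d\alpha\,e^{-i\alpha\nu}$. The result is
\begin{align}
\Phi_A&=\frac bf\,(X_{++}+X_{--}), \label{repA}\\
\Phi_T&=\frac1f\,(X_{++}-X_{--}), \label{repT}\\
\Phi_A+2\Phi_G&=\frac bf\,(C_++C_--X_{+-}-X_{-+}), \label{repG}\\
\Psi_P&=\frac1f\Big[(C_+-C_-)(1+e^{-i\nu})-i\nu(\hat X_{+-}-\hat X_{-+})\Big]. \label{repP}
\end{align}
Because $X$ is bounded and $H$ is bounded from below, the matrix elements are analytic for ${\rm Re}\,b>0$. From now on $b$ is real and positive. The momentum fraction has become a position: $\alpha$ is the fraction of the link traversed before $X$ acts.

\section{Positivity \label{sec:pos}}

By Eq.~(\ref{X2}), $P_\pm=(1\pm X)/2$ are orthogonal projectors. We introduce the sources of definite chirality, $|R\rangle=(|+\rangle+|-\rangle)/\sqrt2$ and $|L\rangle=(|+\rangle-|-\rangle)/\sqrt2$, and the vectors
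\begin{equation}
v_L(s)=P_+e^{-Hs}|L\rangle,\qquad v_R(s)=P_-e^{-Hs}|R\rangle .
\end{equation}
These are the parts of the evolved states in which $X$ is opposite to the chirality of the source. They would vanish if chiral symmetry were unbroken. Let
\begin{equation}
\Phi_L=\Phi_A+\Phi_G,\qquad\Phi_R=\Phi_G .
\end{equation}
Half the sum and half the difference of Eqs.~(\ref{repG}) and~(\ref{repA}) give, for $c=L,R$,
\begin{equation}
K_c(s',s)\equiv\frac1{s+s'}\,\Phi_c\Big(\frac s{s+s'},\,s+s'\Big)=\frac2f\,\langle v_c(s')|v_c(s)\rangle . \label{gram}
\end{equation}
A matrix of scalar products is positive semidefinite. Hence, for any lengths $s_1,\dots,s_n>0$ and any complex numbers $z_1,\dots,z_n$,
\begin{equation}
\sum_{i,j}\frac{z_i^*z_j}{s_i+s_j}\,\Phi_c\Big(\frac{s_j}{s_i+s_j},\,s_i+s_j\Big)\ge0 . \label{pos}
\end{equation}
This is our main result. It holds at all distances and involves no expansion in $\alpha_s$. It does not even need the absence of extra terms in~(i), since such terms would be located at $\alpha=0$ and $1$.

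The cases $n=1$ and $n=2$ give
\begin{equation}
\Phi_c(\tfrac12,b)\ge0,\qquad 4\alpha\bar\alpha\,|\Phi_c(\alpha,b)|^2\le\Phi_c(\tfrac12,2\alpha b)\,\Phi_c(\tfrac12,2\bar\alpha b). \label{cs}
\end{equation}
Thus the midpoint values bound the wave function at every $\alpha$. In addition, $\|X\|=1$ and Eqs.~(\ref{repA}) and~(\ref{repT}) bound the light-cone wave functions by ordinary static-light correlators,
\begin{equation}
|\Phi_A\pm b\,\Phi_T|\le\frac{2b}f\sqrt{C_\pm(2\alpha b)\,C_\pm(2\bar\alpha b)} . \label{upper}
\end{equation}

The sign in Eq.~(\ref{pos}) can be checked independently. At tree level $\Phi_G$ is of twist four, and the light-cone expansion quoted in Ref.~\cite{BBKR} translates into $\Phi_G=\frac56f\delta^2b^2\alpha^2\bar\alpha^2$, where $\delta^2$ is a quark-gluon matrix element. Then $K_R=\frac56f\delta^2\,s^2s'^2/(s+s')^3$. Since $(s+s')^{-3}=\frac12\int_0^\infty d\lambda\,\lambda^2e^{-\lambda s}e^{-\lambda s'}$, this kernel is positive precisely when $\delta^2\ge0$. The sum-rule value is $\delta^2\simeq+0.2~{\rm GeV}^2$~\cite{Nov}.

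\section{Large separations and transversity \label{sec:large}}

Let $|B\rangle$ be the normalized static-light ground state with spin up, $E_0$ its energy, and $\Delta$ the gap above it. We put $F=\langle B|+\rangle>0$ and $g=\langle B|X|B\rangle$. These are the static decay constant and the static $B^*B\pi$ coupling. The excited states are measured by
\begin{equation}
\epsilon_+^2(s)=\frac{C_+(2s)}{F^2e^{-2E_0s}}-1,\qquad\epsilon_-^2(s)=\frac{C_-(2s)}{F^2e^{-2E_0s}} .
\end{equation}
The spectral decomposition gives $\epsilon_\pm(s)\le\epsilon_\pm(s_0)e^{-\Delta(s-s_0)}$ for $s\ge s_0>0$.

We have $e^{-Hs}|+\rangle=Fe^{-E_0s}(|B\rangle+|\chi_s\rangle)$, where $|\chi_s\rangle$ is orthogonal to $|B\rangle$ and has the norm $\epsilon_+(s)$. By Eq.~(\ref{X2}), the norm of $(X-g)|B\rangle$ is $\sqrt{1-g^2}$. With $N=F^2e^{-E_0b}$, the Schwarz inequality now gives
\begin{equation}
D\equiv\Big|\frac{X_{++}}N-g\Big|+\Big|\frac{X_{--}}N\Big|\le\sqrt{1-g^2}\,\big[\epsilon_+(s)+\epsilon_+(s')\big]+\epsilon_+(s)\epsilon_+(s')+\epsilon_-(s)\epsilon_-(s'). \label{D}
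\end{equation}
Consequently, for all $0<\alpha<1$ and $b>0$,
\begin{equation}
\Big|\frac{f\,\Phi_A(\alpha,b)}{bN}-g\Big|\le D,\qquad\Big|\frac{f\,\Phi_T(\alpha,b)}{N}-g\Big|\le D. \label{flat}
\end{equation}
The right-hand side of Eq.~(\ref{D}) contains only quantities measured at rest. At fixed $\alpha$ it falls exponentially with $b$, so both wave functions become flat in $\alpha$.

To integrate over $\alpha$ we need a better estimate near the end points, where $\epsilon_\pm(s)\sim s^{-3/2}$. The definitions of $v_{L,R}$ imply
\begin{equation}
Xe^{-Hs}|\pm\rangle=e^{-Hs}|\mp\rangle-\sqrt2\,v_R(s)\pm\sqrt2\,v_L(s).
\end{equation}
The first term drops out of $X_{\pm\pm}$ by parity. Hence
\begin{equation}
|X_{\pm\pm}|\le\sqrt{2C_\pm(2s')}\,\big(\|v_L(s)\|+\|v_R(s)\|\big),\qquad\|v_c(s)\|^2=\frac f{4s}\,\Phi_c(\tfrac12,2s). \label{end}
\end{equation}
By the short-distance expansion, $\Phi_c(\frac12,2s)$ grows at most as a power of $|\ln s|$ when $s\to0$. The norms are therefore integrable at $s=0$.

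We fix $s_0$, and use Eq.~(\ref{end}) for $s<s_0$, its mirror image for $s'<s_0$, and Eq.~(\ref{D}) in between. This shows that $\int_0^bds\,D$ stays bounded as $b\to\infty$. Thus, uniformly in real $\nu$,
\begin{equation}
\Psi_A(\nu,b)=\frac{F^2}f\,e^{-E_0b}\Big[g\,b\,\frac{1-e^{-i\nu}}{i\nu}+O(1)\Big], \label{tail}
\end{equation}
and the same formula holds for $b\Psi_T$. For a pion with momentum $P$ along a spatial link, $|\nu|=Pb$. Equation~(\ref{tail}) then has the two-term form of Ref.~\cite{JLS}, and it fixes the leading behavior at small $P$ of the amplitudes and phases left free there.

At $P=0$ the two terms merge and produce an extra power of the distance. Equation~(\ref{repP}) gives $\Psi_P(r)=2(C_+-C_-)/f$, so
\begin{align}
\Psi_P(r)&=\frac{F^2}f\,e^{-E_0r}\,\big[2+O(e^{-\Delta r})\big], \nonumber\\
\Psi_A(r)&=\frac{F^2}f\,e^{-E_0r}\,\big[g\,r+O(1)\big], \label{ET}\\
\Psi_T(r)&=\frac{F^2}f\,e^{-E_0r}\,\big[g+O(1/r)\big]. \nonumber
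\end{align}
These integrated formulas can be checked against known results. The function $f\Psi_P(r)$ is, up to the sign, the nonlocal quark condensate, whose tail is set by the heavy-light spectrum~\cite{Rad91}. The combination $f(\Psi_A+r\Psi_T)/2$ is the correlator in a constant axial field of Ref.~\cite{GY}, and the term $gF^2re^{-E_0r}$ is its double pole.

For $g\ne0$, Eqs.~(\ref{flat}) and~(\ref{ET}) give a transversity relation with no integration over $\alpha$,
\begin{equation}
\Phi_A(\alpha,b)=\frac g2\,b\,\Psi_P(b)\,\Big[1+O\big(e^{-\Delta b\min(\alpha,\bar\alpha)}\big)\Big], \label{trans}
\end{equation}
and likewise for $b\Phi_T$. It applies outside end-point layers of width $1/(\Delta b)$.

\section{NJL vs. large-$N_c$ QCD \label{sec:njl}}

The NJL wave functions follow from Eqs.~(\ref{repA})--(\ref{repP}) when the mesons are replaced by a free quark of mass $M$. Its states with $X=\pm1$ have the spin vectors $S=\pm(k/M-Mn/k^+)$, with $n=(1,0,0,-1)$. The corresponding spinors satisfy
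\begin{equation}
u^\dagger\Sigma^3u=2MS^3=\pm2\Big(k^3+\frac{M^2}{k^+}\Big),\qquad u^\dagger\gamma^0\Sigma^3u=2(k^0S^3-k^3S^0)=\pm2M .
\end{equation}
Here $X$ commutes with $H$, so the $X_{ij}$ do not depend on $\alpha$. Integration with the measure $N_c\,e^{-k^0b}\,d^3k/[(2\pi)^32k^0]$ yields
\begin{equation}
X_{++}+X_{--}=\frac{N_cM^2}{2\pi^2b}K_0(Mb),\qquad X_{++}-X_{--}=C_+-C_-=\frac{N_cM^2}{2\pi^2b}K_1(Mb),
\end{equation}
with the modified Bessel functions $K_{0,1}$. Therefore
\begin{equation}
\Psi_A(r)=\frac{N_cM^2}{2\pi^2f}K_0(Mr),\qquad\Psi_P(r)=2\Psi_T(r)=\frac{N_cM^2}{\pi^2fr}K_1(Mr).
\end{equation}
These are the chiral-limit formulas of Ref.~\cite{BPSR} before the Pauli-Villars subtraction, including their normalization.

We can now say which features of the model survive in QCD. Three of them hold at large separations: the proportionality of $\Psi_T$ to $\Psi_P$, the longer axial tail with $\Psi_A/(r\Psi_T)\to1$, and the flat dependence on $\alpha$~\cite{BRA17}. Two do not. The first is the common factor $r^{-3/2}$, which is the phase space of an unconfined quark and is absent from Eq.~(\ref{ET}). The second is the relative weight of the channels. In QCD
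\begin{equation}
\lim_{r\to\infty}\frac{2\Psi_T(r)}{\Psi_P(r)}=\lim_{r\to\infty}\frac{2\Psi_A(r)}{r\Psi_P(r)}=g, \label{ratio}
\end{equation}
whereas the model gives unity. Since $1-g^2=\|(X-g)|B\rangle\|^2$, the model value would require all pion transitions from the ground state to excited states to vanish. Lattice QCD with three colors gives $g=0.51(2)$ in the chiral limit~\cite{BDS}.

The comparison in Ref.~\cite{BPSR} could not detect this factor of two, because each channel was normalized separately. Those data end near $0.6$~fm, and we do not claim that they are in the asymptotic region.

\section{Distribution amplitude and its evolution \label{sec:da}}

We finally turn to small separations, $b\sim1/\mu$, where $\mu$ is the renormalization scale. There $\Phi_L(\alpha,b)=f\varphi(\alpha,\mu)$, with $\int_0^1d\alpha\,\varphi=1$, up to $O(\alpha_s)$ and power corrections. In this section we drop these corrections. The bounds on $\varphi$ are thus leading-order statements, like the usual positivity bounds on parton distributions~\cite{Sof,Pob}.

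In this approximation Eq.~(\ref{pos}) says that $K(s',s)=\varphi(\alpha)/b$ is a positive kernel, and so is $\sqrt{ss'}K=\sqrt{\alpha\bar\alpha}\,\varphi(\alpha)$. The latter depends only on $y=\ln s-\ln s'=\ln(\alpha/\bar\alpha)$. By Bochner's theorem, a continuous positive-definite function of $y$ is the Fourier transform of a finite positive measure. Writing that measure as $\cosh(\pi\kappa)\,dp(\kappa)/\pi$, we obtain
\begin{equation}
\varphi(\alpha)=\int dp(\kappa)\,\varphi_\kappa(\alpha),\qquad\varphi_\kappa(\alpha)=\frac{\cosh\pi\kappa}\pi\,\alpha^{-\frac12+i\kappa}\,\bar\alpha^{-\frac12-i\kappa},\qquad dp\ge0. \label{mix}
\end{equation}
With $\rho=\kappa^2+\frac14$, the Euler beta integral gives
\begin{equation}
\int_0^1d\alpha\,\varphi_\kappa\,\big\{1,\ \alpha\bar\alpha,\ \alpha^2\bar\alpha^2\big\}=\Big\{1,\ \frac\rho2,\ \frac{\rho(\rho+2)}{24}\Big\}.
\end{equation}
Hence $p$ is a probability measure. We denote its averages by a bar. Using $\xi^2=1-4\alpha\bar\alpha$, we find
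\begin{equation}
\langle\xi^2\rangle=\frac12-2\,\overline{\kappa^2},\qquad\langle\xi^4\rangle=\frac38-\frac73\,\overline{\kappa^2}+\frac23\,\overline{\kappa^4},\qquad\varphi(\tfrac12)=\frac2\pi\,\overline{\cosh\pi\kappa}.
\end{equation}
In particular $\langle\xi^2\rangle\le\frac12$. Both $\cosh\pi\kappa$ and $\kappa^4$ are convex functions of $\kappa^2$, so Jensen's inequality yields
\begin{align}
\varphi(\tfrac12)&\ge\frac2\pi\cosh\Big(\frac\pi2\sqrt{1-2\langle\xi^2\rangle}\Big), \label{mid}\\
\langle\xi^4\rangle&\ge\langle\xi^2\rangle-\frac16\big(1-\langle\xi^2\rangle^2\big). \label{xi4}
\end{align}
Equality holds when $p$ is concentrated at two points $\pm\kappa$, so these bounds cannot be improved from Eq.~(\ref{mix}) alone. Whenever $\langle\xi^2\rangle>\frac15$, Eq.~(\ref{xi4}) is stronger than the bound $\langle\xi^4\rangle\ge\langle\xi^2\rangle^2$ that would follow from assuming $\varphi\ge0$.

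As an illustration, the lattice Gegenbauer coefficient $a_2=0.116^{+19}_{-20}$ at 2~GeV~\cite{RQCD} corresponds to $\langle\xi^2\rangle=\frac15+\frac{12}{35}a_2\simeq0.24$. The bounds are then $\varphi(\frac12)\ge1.09$ and $\langle\xi^4\rangle\ge0.08$. The flat and the asymptotic amplitudes satisfy Eq.~(\ref{mix}), with $dp/d\kappa=\pi/(2\cosh^2\pi\kappa)$ and $3\pi\rho/(2\cosh^2\pi\kappa)$, respectively. The Chernyak-Zhitnitsky amplitude~\cite{CZ} vanishes at $\alpha=\frac12$ and violates Eq.~(\ref{mid}). So does the double-humped shape with $a_2\simeq0.20$ and $a_4\simeq-0.14$~\cite{BMS}, for which the two sides are $0.66$ and $1.04$, although its moments do obey Eq.~(\ref{xi4}). These two models refer to low scales, where the neglected corrections may be sizable.

A leading-order condition is consistent only if evolution to higher scales preserves it, as is known to happen for generalized parton distributions~\cite{Pob}. We now verify this. The evolution equation~\cite{ERBL} is $\partial\varphi/\partial\ln\mu^2=(\alpha_sC_F/2\pi)V\varphi$, where
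\begin{align}
(V\varphi)(\alpha)&=\int_0^1d\beta\,\big[V(\alpha,\beta)\varphi(\beta)-V(\beta,\alpha)\varphi(\alpha)\big], \nonumber\\
V(\alpha,\beta)&=\frac\alpha\beta\Big(1+\frac1{\beta-\alpha}\Big)\theta(\beta-\alpha)+(\alpha\to\bar\alpha,\ \beta\to\bar\beta).
\end{align}
In the singular terms we substitute $\beta=(s-w)/(b-w)$ for $\beta<\alpha$, and $\bar\beta=(s'-w)/(b-w)$ for $\beta>\alpha$. This gives the coordinate-space form (cf.~\cite{BB})
\begin{equation}
VK=\int_\eta^s\frac{dw}wK(s',s-w)+\int_\eta^{s'}\frac{dw}wK(s'-w,s)-\frac{(I+I')K}b+\frac{II'K}{b^2}-\Big(2\ln\frac b\eta-\frac32\Big)K,
\end{equation}
where $\eta\to0$, and $I$ and $I'$ denote integration from zero in $s$ and $s'$. Each term acts by multiplication on $\varphi_\kappa/b\propto s^{-1/2+i\kappa}s'^{-1/2-i\kappa}$. The first gives $\ln(s/\eta)$ plus a constant, $I$ gives $s/(\frac12+i\kappa)$, and similarly for $s'$. Thus
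\begin{equation}
V\varphi_\kappa=\Big[\ln(\alpha\bar\alpha)+\frac{i\kappa\xi+\alpha\bar\alpha}\rho+c_1(\kappa)\Big]\varphi_\kappa, \label{Vk}
\end{equation}
with $c_1$ independent of $\alpha$.

Since $\xi=\tanh(y/2)$ and $4\alpha\bar\alpha=1/\cosh^2(y/2)$, the three functions in the bracket are standard Fourier integrals,
\begin{equation}
{\rm P}\!\!\int_{-\infty}^\infty d\lambda\,\frac{e^{i\lambda y}-1}{\sinh\pi\lambda}\,\Big\{\frac1\lambda,\ 1,\ \lambda\Big\}=\Big\{\ln(4\alpha\bar\alpha),\ i\xi,\ 2\alpha\bar\alpha-\frac12\Big\}.
\end{equation}
We set $\kappa'=\kappa+\lambda$ and $\rho'=\rho+2\kappa\lambda+\lambda^2$, and note that $e^{i\lambda y}\varphi_\kappa=\varphi_{\kappa'}\cosh\pi\kappa/\cosh\pi\kappa'$. Equation~(\ref{Vk}) becomes
\begin{equation}
V\varphi_\kappa={\rm P}\!\!\int d\kappa'\,\omega(\kappa,\kappa')\,(\varphi_{\kappa'}-\varphi_\kappa),\qquad
\omega(\kappa,\kappa')=\frac{\rho+\rho'}{2\rho\,\lambda\sinh\pi\lambda}\,\frac{\cosh\pi\kappa}{\cosh\pi\kappa'} . \label{markov}
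\end{equation}
A possible extra term $c_2(\kappa)\varphi_\kappa$ vanishes, because $\int d\alpha\,V\varphi_\kappa=0$ and $\int d\alpha\,\varphi_\kappa=1$.

The rates $\omega$ are positive, and $\lambda^2\omega$ is integrable. Equation~(\ref{markov}) therefore turns the evolution of $p$ into the master equation of a jump process, and $p$ remains a probability measure as $\mu$ grows. The rates obey detailed balance with respect to $\rho/\cosh^2\pi\kappa$, which is the measure of the asymptotic amplitude. This calculation uses neither~(i) nor~(ii), so it is an independent test of Eq.~(\ref{pos}).

\section{Conclusions}

In the chiral limit, at leading order in $1/N_c$, and given the null-plane current algebra, we have shown the following.

\begin{itemize}

\item All four pion wave functions with a straight link are expressed through the static-light Hamiltonian and one operator $X$ with $X^2=1$.

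\item The combinations $\Phi_A+\Phi_G$ and $\Phi_G$ define positive kernels, Eq.~(\ref{pos}), at all distances. Their midpoint values are non-negative and bound them at every momentum fraction.

\item At large impact parameters $\Phi_A$ and $\Phi_T$ become flat in $\alpha$, with the explicit error bound~(\ref{D}). Quantities measured at rest then fix them point by point, Eq.~(\ref{trans}), whereas the original transversity relation fixes only their integrals.

\item The ordering of the three equal-time channels found in the NJL model holds in QCD at large distances, but the ratio $2\Psi_T/\Psi_P$ tends to $g$ rather than to $1$. This can be tested on the lattice with a pion at rest.

\item At leading order in $\alpha_s$ the distribution amplitude has the representation~(\ref{mix}), which is preserved by evolution and implies the bounds~(\ref{mid}) and~(\ref{xi4}). We have not estimated the corrections from $1/N_c$, the quark masses, or higher orders in $\alpha_s$. They are needed before the numerical bounds can be applied with precision to the physical pion.

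\end{itemize}

\begin{thebibliography}{99}

\bibitem{BPSR} W. Broniowski, S. Prelovsek, L. \v Santelj, E. Ruiz Arriola, Phys. Lett. B 686 (2010) 313.
\bibitem{Ji} X. Ji, Phys. Rev. Lett. 110 (2013) 262002.
\bibitem{Rad17} A.V. Radyushkin, Phys. Rev. D 95 (2017) 056020.
\bibitem{BRA17} W. Broniowski, E. Ruiz Arriola, Phys. Lett. B 773 (2017) 385, arXiv:1707.09588.
\bibitem{Gao} X. Gao et al., Phys. Rev. Lett. 128 (2022) 142003.
\bibitem{JLS} X. Ji, Y. Liu, Y. Su, arXiv:2601.12189.
\bibitem{RQCD} G.S. Bali et al., JHEP 08 (2019) 065, with the addendum in arXiv:1903.08038v3.
\bibitem{CZ} V.L. Chernyak, A.R. Zhitnitsky, Nucl. Phys. B 201 (1982) 492.
\bibitem{BMS} A.P. Bakulev, S.V. Mikhailov, N.G. Stefanis, Phys. Lett. B 508 (2001) 279.
\bibitem{BF89} V.M. Braun, I.E. Filyanov, Z. Phys. C 44 (1989) 157.
\bibitem{Col} P. Colangelo et al., Phys. Lett. B 339 (1994) 151.
\bibitem{BBKR} V.M. Belyaev, V.M. Braun, A. Khodjamirian, R. R\"uckl, Phys. Rev. D 51 (1995) 6177.
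\bibitem{GY} A.G. Grozin, O.I. Yakovlev, Eur. Phys. J. C 2 (1998) 721, hep-ph/9706421.
\bibitem{Wein} S. Weinberg, Phys. Rev. 177 (1969) 2604; Phys. Rev. Lett. 65 (1990) 1177.
\bibitem{BH} S.R. Beane, T.J. Hobbs, Ann. Phys. 372 (2016) 329, arXiv:1512.00098.
\bibitem{CP} C.-K. Chow, D. Pirjol, Phys. Rev. D 54 (1996) 2063, hep-ph/9512242.
\bibitem{NL} S. Nussinov, M.A. Lampert, Phys. Rept. 362 (2002) 193, hep-ph/9911532.
\bibitem{ren} X. Ji, J.-H. Zhang, Y. Zhao, Phys. Rev. Lett. 120 (2018) 112001; J. Green, K. Jansen, F. Steffens, Phys. Rev. Lett. 121 (2018) 022004.
\bibitem{largeN} G. 't Hooft, Nucl. Phys. B 72 (1974) 461; E. Witten, Nucl. Phys. B 160 (1979) 57.
\bibitem{Nov} V.A. Novikov, M.A. Shifman, A.I. Vainshtein, M.B. Voloshin, V.I. Zakharov, Nucl. Phys. B 237 (1984) 525.
\bibitem{Rad91} A.V. Radyushkin, Phys. Lett. B 271 (1991) 218.
\bibitem{BDS} J. Bulava, M.A. Donnellan, R. Sommer, arXiv:1011.4393.
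\bibitem{Sof} J. Soffer, Phys. Rev. Lett. 74 (1995) 1292.
\bibitem{Pob} P.V. Pobylitsa, Phys. Rev. D 66 (2002) 094002.
\bibitem{ERBL} A.V. Efremov, A.V. Radyushkin, Phys. Lett. B 94 (1980) 245; G.P. Lepage, S.J. Brodsky, Phys. Rev. D 22 (1980) 2157.
\bibitem{BB} I.I. Balitsky, V.M. Braun, Nucl. Phys. B 311 (1989) 541.

\end{thebibliography}

\end{document}
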